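\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ms}{\mathscr S}
\newcommand{\mo}{\mathscr U}
\newcommand{\mk}{\mathscr K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\Hu}{\mathcal H}
\newcommand{\ha}{\tfrac12}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[The nonlinear inverse Sachs-Wolfe problem]{On the inverse Sachs-Wolfe problem for the Einstein-Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determination of a solution of the nonlinear Einstein-Euler equations from the anisotropy of the cosmic microwave background observed at one instant. Near a flat or hyperbolic Friedmann model with compact slices, we show that the anisotropy and the parameters of the model determine the spacetime, including its gravitational waves, with a Lipschitz estimate. Near any expanding solution with compact slices and particle horizons, the same holds after finitely many parameters are fixed. Caustics are allowed, and no support condition is imposed.
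\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
Let $\Sigma$ be a closed connected three-manifold and $M=[t_0,t_1]\times\Sigma$. The boundary of $M$ consists of $\ms_0=\{t_0\}\times\Sigma$ and $\ms_1=\{t_1\}\times\Sigma$. On $M$ we consider the Einstein-Euler equations
\begin{equation}\label{eq-ee}
\Ric(g)-\ha R(g)\,g+\Lambda g=(\rho+p)\,u^\flat\otimes u^\flat+p\,g
\end{equation}
for a metric $g$ of signature $(-,+,+,+)$, a density $\rho$ and a unit time-like vector field $u$. The constant $\Lambda$ and the smooth equation of state $p=p(\rho)$ are fixed. We write $c_s^2=dp/d\rho$, and assume that $\rho+p>0$ and that either $p\equiv0$ (dust) or $0<c_s^2\le1$.

We study expanding solutions in which $\nabla\rho$ is time-like. Then the density can serve as a clock, and the flow lines identify its level sets. So we fix a smooth function $\rho(t)$ with $\p_t\rho<0$, and call a smooth Lorentzian metric $g$ on $M$ a \emph{universe} if the slices $\{t\}\times\Sigma$ are space-like, $\p_t$ is time-like, and \eqref{eq-ee} holds with this $\rho$ and $u=\p_t/|\p_t|_g$. No symmetry is assumed, and the fluid may rotate.

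It remains to fix the coordinates on $\Sigma$. Let $g_0$ be a reference universe, and write $g|_{\ms_1}$ for the metric induced by $g$ on $\ms_1$. Put $\gamma_0=g_0|_{\ms_1}$. We say that $g$ is \emph{normalized} if $\dv_{\gamma_0}(g|_{\ms_1})=0$. By the slice theorem \cite{Eb}, every universe close to $g_0$ can be normalized by a diffeomorphism of $\Sigma$ close to the identity.

Let $S\Sigma$ be the unit sphere bundle of $\gamma_0$. For $(x,v)\in S\Sigma$ there is a unique future null vector at $(t_1,x)$ which projects to $v$. Let $k$ be the tangent of the affinely parametrized light ray ending with this vector. The \emph{redshift} is
\begin{equation}\label{eq-Z}
Z(g)(x,v)=\log\frac{g(u,k)|_{\ms_0}}{g(u,k)|_{\ms_1}} .
\end{equation}
If black body radiation of temperature $T_0$ is released from the fluid at $\ms_0$, the observer at $(t_1,x)$ sees the temperature $T_0e^{-Z(g)(x,v)}$. This is the Cosmic Microwave Background (CMB). Let $\Pi$ remove, on each fibre of $S\Sigma$, the spherical harmonics of degree $0$ and $1$. Our data is the \emph{anisotropy} $\Pi Z(g)$ on $S\mo$, where $\mo\subset\Sigma$ is the open set occupied by the observers.

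We first take $g_0=a(t)^2(-dt^2+\gamma)$ to be a Friedmann-Lema\^itre-Robertson-Walker (FLRW) model. All such models have zero anisotropy, so their parameters cannot be recovered. We record them by $\langle g\rangle$, the $L^2$ projection of $g|_{\ms_1}$ to the $\gamma$-parallel symmetric tensors. This amounts to six numbers on a flat torus and to one number on a hyperbolic manifold. We prove

\begin{theorem}\label{thm-flrw}
Let $g_0=a(t)^2(-dt^2+\gamma)$ be a universe, and assume one of the following.
\begin{enumerate}
\item[(i)] $(\Sigma,\gamma)$ is a flat torus and $\mo+(t_1-t_0)\mathbb S^2=\Sigma$.
\item[(ii)] $(\Sigma,\gamma)$ has curvature $-1$ and $\mo=\Sigma$.
\end{enumerate}
For every $s\in\mathbb N$ there are $m,N\in\mathbb N$ and $\delta,C>0$ such that
\begin{equation}\label{eq-main}
\|g-\tilde g\|_{C^s(M)}\le C\big(\|\Pi Z(g)-\Pi Z(\tilde g)\|_{C^m(S\mo)}+|\langle g\rangle-\langle\tilde g\rangle|\big)
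\end{equation}
for all normalized universes $g,\tilde g$ within distance $\delta$ of $g_0$ in $C^N(M)$.
\end{theorem}

Both $g$ and $\tilde g$ are arbitrary solutions of the nonlinear equations near $g_0$. The theorem thus recovers density perturbations, vorticity and gravitational waves together. The case of dust with $\Lambda>0$ is the standard model of the period after last scattering. In (i) one may always take $\mo=\Sigma$. Since large spheres equidistribute on a torus, any given ball $\mo$ is also allowed once $t_1-t_0$ is large enough.

Next, we drop the assumption that $g_0$ is homogeneous. We only require
\begin{enumerate}
\item[(V)] from each $y\in\ms_0$ there is at least one light ray of $g_0$ which ends in $\{t_1\}\times\mo$ and contains no point conjugate to $y$.
\end{enumerate}
For $\mo=\Sigma$, this holds in every universe with \emph{particle horizons}, meaning that no point of $\ms_0$ has all of $\ms_1$ in its causal future (Lemma \ref{lm-horizon}). The other light rays may form arbitrary caustics. Let $E(g)$ be the difference of the two sides of \eqref{eq-ee}, with $\rho=\rho(t)$ and $u=\p_t/|\p_t|_g$. Let $\mk$ be the space of smooth symmetric two-tensors $h$ on $M$ with
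\begin{equation}\label{eq-kernel}
E'(g_0)h=0,\qquad \Pi Z'(g_0)h=0\ \text{ on }S\mo,\qquad \dv_{\gamma_0}(h|_{\ms_1})=0 .
\end{equation}

\begin{theorem}\label{thm-gen}
Let $g_0$ be any universe satisfying {\rm(V)}. Then $\mk$ is finite dimensional. Let $\mathcal A$ be a linear map from symmetric two-tensors to $\R^d$ which is continuous in $C^0(M)$ and injective on $\mk$. For every $s\in\mathbb N$ there are $m,N\in\mathbb N$ and $\delta,C>0$ such that
\[
\|g-\tilde g\|_{C^s(M)}\le C\big(\|\Pi Z(g)-\Pi Z(\tilde g)\|_{C^m(S\mo)}+|\mathcal A(g-\tilde g)|\big)
\]
for all normalized universes $g,\tilde g$ within distance $\delta$ of $g_0$ in $C^N(M)$.
\end{theorem}

The problem goes back to Sachs and Wolfe \cite{SW}, who expressed the linearization of $Z$ at an FLRW model as an integral over light rays. Lassas, Oksanen, Stefanov and Uhlmann \cite{LOSU1,LOSU2} showed that such light ray transforms determine space-like singularities. Time-like singularities are lost, and the inversion is unstable; see \cite{BMO}. Vasy and Wang \cite{VW} discovered that stability returns for scalar solutions of wave equations, with compactly supported data and speed at most one, on Minkowski space and its small perturbations. Their stated goal was the recovery of gravitational perturbations, in particular of primordial gravitational waves. Wang developed this approach in \cite{W1,W2} and treated tensor perturbations in \cite{W3}. Chung and Wang \cite{CW} studied observations in a small region. These works concern linear perturbations of a known background, and we know of no earlier stability estimate for the nonlinear problem.

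Theorem \ref{thm-flrw} also bears on a classical question in relativity. Ehlers, Geren and Sachs \cite{EGS} proved that a dust spacetime is FLRW in any open region where the radiation is isotropic. The approximate version in \cite{SME} assumes bounds on the multipoles and their derivatives throughout the region. Corollary \ref{cor-egs} below bounds the distance to an FLRW model by the anisotropy at one instant, for solutions in a fixed neighborhood of the model. Some a priori assumption is to be expected here, because there are strongly anisotropic homogeneous models whose CMB is isotropic at one instant \cite{LNW}.

Our results have three limitations. They are local in the space of solutions. We compute $\mk$ only in the cases of Theorem \ref{thm-flrw}. Finally, we do not track the size of $m$ and $N$.

The source of the stability is the end point of the light rays on $\ms_0$. A wave that does not resonate with a ray contributes only through the end points of that ray. The contribution from $\ms_0$ is a pseudo-differential operator applied to the Cauchy data. We show that its symbol is a rational function of the direction of the ray, whose poles identify the gravitational waves and whose remaining part identifies the fluid. An arbitrarily small cone of directions therefore suffices, and this is why caustics do no harm. Averaging over directions to obtain pseudo-differential operators on the Cauchy data is an idea from \cite{VW}. We also use the compactness-uniqueness method as in \cite{BLR} and the interpolation argument of \cite{SU}. The end point mechanism does not depend on the wave speed. In particular, the main estimate of \cite{VW} holds for waves faster than light, where it was expected to fail (Theorem \ref{thm-scalar}).

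We proceed as follows. Sections \ref{sec-sw} and \ref{sec-eq} linearize the redshift and the field equations at an arbitrary universe. Section \ref{sec-scalar} treats scalar waves, and Section \ref{sec-cauchy} gives the energy estimates. The microlocal inversion occupies Sections \ref{sec-symbol} and \ref{sec-micro}. Theorem \ref{thm-gen} is proved in Section \ref{sec-stable}, and Theorem \ref{thm-flrw} in Section \ref{sec-flrw}.

\section{The Sachs-Wolfe effect on a general background}\label{sec-sw}
Let $g$ be a universe. For a future null vector $k$ we write
\[
k^\flat=-\En(t,x,\pi)\,dt+\pi,\qquad \pi\in T^*_x\Sigma\setminus0,\qquad k^0=dt(k),\qquad w=\p_\pi\En=(k^i/k^0)_{i=1}^3 .
\]
Parametrized by $t$, light rays are the integral curves of
\[
X=\p_t+\p_\pi\En\cdot\p_x-\p_x\En\cdot\p_\pi .
\]
We regard functions of degree zero in $\pi$ as functions on $[t_0,t_1]\times S\Sigma$, by sending $\pi$ to the direction $v$ of $w$. The photon energy $\omega=-g(u,k)$ satisfies $X\omega=-g(\nabla_ku,k)/k^0$. Let $\beta$ be its value at emission:
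\[
X\beta=0,\qquad \beta=\omega\ \text{ over }\{\rho=\rho(t_0)\}.
\]
Then $Z(g)=\log(\beta/\omega)$ at $t=t_1$.

The definition of $\beta$ makes sense for any triple $(g,u,\rho)$ near the given one, after all fields are extended to a slightly larger slab. We will change gauge, so we need its variation in this generality. A \emph{perturbation} is a triple $(f,b,\sigma)$, the variations of $g$, $u$ and $\rho$, subject to $2g(u,b)+f(u,u)=0$. Equivalently,
\begin{equation}\label{eq-bperp}
b=b^\perp+\ha f(u,u)\,u ,
\end{equation}
where $\perp$ denotes the projection orthogonal to $u$. A variation $h$ of $g$ in the gauge of Section \ref{sec-intro} is the perturbation $(h,\frac12h(u,u)u,0)$. A vector field $Y$ gives the perturbation $(\Lie_Yg,[Y,u],Y\rho)$. We denote by $\Theta$ the variation of $\log\beta$ at fixed $(t,x,\pi)$.

We call an expression \emph{local} in some tensors if it is a linear combination of their components at the base point $(t,x)$, with coefficients that are smooth in $(t,x,v)$ and depend continuously on $g$ in the $C^\infty$ topology.

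\begin{lemma}\label{lm-sw}
Let $e=-f(k,k)/(2k^0)$. Then
\begin{align}
\beta\,X\Theta&=\p_\pi\beta\cdot\p_xe-\p_x\beta\cdot\p_\pi e ,\label{eq-transport}\\
\beta\,\Theta&=u^0e-g(b,k)+\frac{\sigma}{\p_t\rho}\,\frac{g(\nabla_ku,k)}{k^0}\qquad\text{at }t=t_0 .\label{eq-initial}
\end{align}
For the perturbation given by $Y$, the function $\Theta$ is local in $(Y,\nabla Y)$. For the perturbation given by $h$, the difference $Z'(g)h-\Theta|_{t=t_1}$ is local in $h$.
\end{lemma}
\begin{proof}
Varying $g^{-1}(k^\flat,k^\flat)=0$ at fixed $\pi$ shows that $e$ is the variation of $\En$. Varying $X\beta=0$ then gives \eqref{eq-transport}. The variation of $\omega$ is $u^0e-g(b,k)$, and the surface of emission moves in $t$ by $-\sigma/\p_t\rho$. Since $\beta-\omega$ vanishes at $t=t_0$, we have there
\[
\p_t(\beta-\omega)=X(\beta-\omega)=g(\nabla_ku,k)/k^0 .
\]
This gives \eqref{eq-initial}.

The construction of $\beta$ commutes with diffeomorphisms. So the variation due to $Y$ is obtained by pulling back $\beta$ with the cotangent lift of the flow of $Y$, and is local in $(Y,\nabla Y)$. Finally, $Z'(g)h$ differs from $\Theta$ by the variation of $\log\omega$ and by the variation of the map $v\mapsto\pi$. Both are local in $h$.
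\end{proof}

\section{The linearized field equations}\label{sec-eq}
To compare two unknown solutions we need estimates that are uniform in the background. We obtain them from a statement about sequences. Call a sequence of smooth tensors \emph{regular} if it is bounded in $C^\infty$. In Sections \ref{sec-eq} and \ref{sec-cauchy}--\ref{sec-stable} we use the following hypothesis.
\begin{enumerate}
\item[(H)] The universe $g_0$ satisfies (V), and $g_j$ are universes converging to $g_0$ in $C^\infty(M)$. The smooth symmetric tensors $h_j$ are bounded in $C^4(M)$. The sequences $E'(g_j)h_j$, $\Pi Z'(g_j)h_j|_{S\mo}$ and $\dv_{\gamma_0}(h_j|_{\ms_1})$ are regular.
\end{enumerate}
We will show that $h_j$ is regular. We drop the index $j$, and freely discard finitely many terms. The letter $r$ denotes any regular sequence. We write $O(\cdots)$ for a linear combination of the components of the listed tensors, with regular coefficients.

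Let $\Box=\nabla^\alpha\nabla_\alpha$ and $\mathcal Df=\dv f-\frac12d\tr f$. Let $n$ be the future unit normal to $\ms_0$.

\begin{lemma}\label{lm-gauge}
Under {\rm(H)} there are smooth vector fields $Y$, bounded in $C^2(M)$, such that $f=h-\Lie_Yg$ is bounded in $C^1(M)$ and
\begin{equation}\label{eq-gauge}
\mathcal Df=0\ \text{ in }M,\qquad f(n,\cdot)=0\ \text{ and }\ (\nabla_nf)(n,\cdot)=r\ \text{ on }\ms_0 .
\end{equation}
\end{lemma}
\begin{proof}
The first condition is the wave equation $\Box Y^\flat+\Ric(Y,\cdot)=\mathcal Dh$, and we must choose its Cauchy data. For $T$ tangent to $\ms_0$, the second condition reads
\begin{equation}\label{eq-nY}
2g(\nabla_nY,n)=h(n,n),\qquad g(\nabla_nY,T)=h(n,T)-g(\nabla_TY,n).
\end{equation}
We use it to define $\nabla_nY$ in terms of the restriction of $Y$ to $\ms_0$. Next,
\[
(\nabla_n\Lie_Yg)(n,n)=2g(\nabla^2_{n,n}Y,n),\qquad
(\nabla_n\Lie_Yg)(n,T)=g(\nabla^2_{n,n}Y,T)+g(\nabla^2_{n,T}Y,n).
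\]
By the wave equation, $\nabla^2_{n,n}Y=\Delta Y+O(Y,\nabla Y,\nabla h)$, where $\Delta$ is the Laplacian along $\ms_0$. After commuting derivatives, the first equation in \eqref{eq-nY} shows that $g(\nabla^2_{n,T}Y,n)=O(Y,\nabla Y,h,\nabla h)$. So $(\nabla_nf)(n,\cdot)=0$ is a system on $\ms_0$ of the form
\[
\Delta Y+(\text{tangential operator of order one})\,Y=O(h,\nabla h).
\]
We solve it by a parametrix. The error is regular, and the restriction of $Y$ is bounded in $H^5(\ms_0)$. By the energy estimate, $\p_t^iY$ is bounded in $H^{4-i}(\Sigma)$ for $i\le2$, uniformly in $t$. Sobolev embedding finishes the proof.
\end{proof}

From now on we work with the perturbation
\begin{equation}\label{eq-fbs}
f=h-\Lie_Yg,\qquad b=\ha h(u,u)u-[Y,u],\qquad \sigma=-Y\rho .
\end{equation}

\begin{lemma}\label{lm-eq}
The perturbation \eqref{eq-fbs} satisfies
\begin{align}
\Box f&=O(f,b^\perp,\sigma)+r,\label{eq-wave}\\
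\nabla_u\sigma+(\rho+p)\dv b^\perp&=O(f,\nabla f,b^\perp,\sigma)+r,\label{eq-cont}\\
(\rho+p)(\nabla_ub^\perp)^\perp+c_s^2(\nabla\sigma)^\perp&=O(f,\nabla f,b^\perp,\sigma)+r.\label{eq-mom}
\end{align}
For dust, $\sigma$ does not occur in \eqref{eq-mom}.
\end{lemma}
\begin{proof}
Since $g$ solves \eqref{eq-ee}, the perturbation given by $Y$ solves the linearized equations. Hence \eqref{eq-fbs} solves them with the regular source $E'(g)h$. When $\mathcal Df=0$, the variation of the Ricci tensor is $-\frac12\Box f+O(f)$. Reversing the trace gives \eqref{eq-wave}.

By the Bianchi identity, the variation of the divergence of the right side of \eqref{eq-ee} is $-\dv E'(g)h$, which is regular. This divergence has the components
\begin{equation}\label{eq-euler}
u\rho+(\rho+p)\dv u=0,\qquad (\rho+p)\nabla_uu+c_s^2(\nabla\rho)^\perp=0 .
\end{equation}
Linearizing and using \eqref{eq-bperp} gives \eqref{eq-cont} and \eqref{eq-mom}. For dust, the coefficient of $\sigma$ in the linearization of the second equation is $\nabla_uu=0$.
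\end{proof}

Because $dt$ is time-like and $c_s^2\le1$,
\begin{equation}\label{eq-sub}
dt(u)^2>c_s^2\,|(\nabla t)^\perp|^2 .
\end{equation}
So the slices are non-characteristic for \eqref{eq-wave}--\eqref{eq-mom}. In local coordinates on $\Sigma$, the vector $W=(f,\p_tf,\p_xf,b^\perp,\sigma)$ is bounded in $C^0$ and solves a first order system
\begin{equation}\label{eq-system}
\p_tW=P(t,x,\p_x)W+r .
\end{equation}
The principal symbol $P_1(t,x,\xi)$ is block diagonal. It has a zero block for $f$, a block for $(\p_tf,\p_xf)$ and a block for $(b^\perp,\sigma)$. If $\zeta=\tau\,dt+\xi$ is null, then $(\p_tf,\p_xf)=(i\tau f,i\xi f)$ is an eigenvector with eigenvalue $i\tau$.

\section{The light ray transform of scalar waves}\label{sec-scalar}
This section is not needed for the main theorems. It shows the end point mechanism in the setting of \cite{VW}, whose Theorem 1.1 is the case $c\le1$ of the following estimate. For $f$ on $[0,T]\times\R^3$, let
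\[
Lf(y,v)=\int_0^Tf(t,y+tv)\,dt,\qquad y\in\R^3,\ v\in\mathbb S^2 .
\]

\begin{theorem}\label{thm-scalar}
Let $c>0$ and $s\ge0$, and let $K\subset\R^3$ be compact. If $\p_t^2f=c^2\Delta f$ with Cauchy data $(f_1,f_2)\in H^{s+1}\times H^s$ supported in $K$, then
\[
\|f_1\|_{H^{s+1}}+\|f_2\|_{H^s}\le C\|Lf\|_{L^2(\mathbb S^2;H^{s+2}(\R^3))}.
\]
\end{theorem}
\begin{proof}
Take the Fourier transform in space and put $\nu=v\cdot\xi/|\xi|$. Two integrations by parts give
\[
|\xi|^2(\nu^2-c^2)\widehat{Lf}(\xi,v)=e^{iT|\xi|\nu}q_T(\nu)-q_0(\nu),\qquad q_t(\nu)=\p_t\hat f(t,\xi)-i|\xi|\nu\hat f(t,\xi).
\]
The functions $q_t$ are affine in $\nu$. So, by one more integration by parts, the inner product of the two terms on the right in $L^2(-1,1)$ is at most $C|\xi|^{-1}\|q_0\|\|q_T\|$. For $|\xi|\ge R$ with $R$ large we get
\[
|\xi|^2|\hat f_1|^2+|\hat f_2|^2\le C|\xi|^4\int_{\mathbb S^2}|\widehat{Lf}(\xi,v)|^2\,dv .
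\]
It remains to see that the frequencies $|\xi|\ge R$ control the Sobolev norm of a function supported in $K$. If they did not, compactness would give a nonzero function supported in $K$ with spectrum in $\{|\xi|\le R\}$. This contradicts the Paley-Wiener theorem.
\end{proof}

\section{Estimates for the Cauchy problem}\label{sec-cauchy}
We return to hypothesis (H). Let $\langle D\rangle=(1-\Delta_{\gamma_0})^{1/2}$, acting on tensors along $\ms_0$. We collect the Cauchy data of \eqref{eq-fbs} in the vector
\[
\mathbf c=(f,\langle D\rangle^{-1}\p_tf,b^\perp,\sigma)\quad\text{at }t=t_0 .
\]

\begin{lemma}\label{lm-cauchy}
If $\mathbf c$ is regular, then $h$ is regular.
\end{lemma}
\begin{proof}
Write $\|\cdot\|_l$ for the norm of $H^l(\Sigma)$ at time $t$. It is enough to bound $f,\p_tf,b^\perp,\sigma$ in all these norms in order to see that they are regular, because the equations then bound the time derivatives.

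Suppose $c_s^2>0$. Multiply \eqref{eq-cont} by $c_s^2/(\rho+p)$. Together with \eqref{eq-mom} it forms a symmetric system, and the coefficient of $\p_t$ is positive by \eqref{eq-sub}. The standard energy estimates and Gronwall's inequality bound $\|f\|_{l+1}+\|\p_tf\|_l+\|b^\perp\|_l+\|\sigma\|_l$.

For dust we use the known device of differentiating the wave equation along the flow; see for instance \cite{HS}. Put
\[
\mathcal N=1+\|\p_t^2f\|_l+\|\p_tf\|_{l+1}+\|f\|_{l+1}+\|b^\perp\|_{l+1}+\|\sigma\|_l .
\]
Since $\p_t$ is time-like, the spatial part $g^{ij}\p_i\p_j$ of $\Box$ is elliptic. So \eqref{eq-wave} gives $\|f\|_{l+2}\le C\mathcal N$. Since $u$ is parallel to $\p_t$, equations \eqref{eq-mom} and \eqref{eq-cont} give $\|\p_tb^\perp\|_{l+1}+\|\p_t\sigma\|_l\le C\mathcal N$. Differentiating \eqref{eq-wave} in $t$ then gives $\|\Box\p_tf\|_l\le C\mathcal N$. The energy estimate for $\p_tf$ and Gronwall's inequality bound $\mathcal N$.

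In both cases $f,b,\sigma$ are regular. By \eqref{eq-fbs},
\begin{equation}\label{eq-Y}
Y^0=-\sigma/\p_t\rho,\qquad u^0\p_tY^i=b^i\quad(i=1,2,3),
\end{equation}
so $Y^0$ and $\p_tY^i$ are regular. Let $Y'=Y^i\p_i$. On $\ms_1$, the tensor $h|_{\ms_1}$ differs from $\Lie_{Y'}(g|_{\ms_1})$ by a regular term. By (H), $\dv_{\gamma_0}\Lie_{Y'}(g|_{\ms_1})$ is regular. This operator on $Y'$ is uniformly elliptic for large $j$, and $Y'$ is bounded. Hence $Y'$ is regular on $\ms_1$, and therefore on $M$. So $h=f+\Lie_Yg$ is regular.
\end{proof}

\section{The microlocal inversion: the symbol}\label{sec-symbol}
Here we prove the algebraic fact behind the inversion. Fix a universe $g$, a point $y\in\ms_0$ and $\xi\in T_y^*\Sigma\setminus0$. There are two null covectors $\zeta_\pm=\tau_\pm dt+\xi$, and they satisfy $\tau_+\ne\tau_-$ and $\zeta_+(n)=-\zeta_-(n)\neq0$. We describe a complex amplitude of the Cauchy data by $(f_+,f_-,b^\perp,\sigma)$, where
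\begin{equation}\label{eq-amp}
f=f_++f_-,\qquad \p_tf=i\tau_+f_++i\tau_-f_- ,
\end{equation}
and we define $b$ by \eqref{eq-bperp}. For a null vector $k$ at $y$, let
\begin{equation}\label{eq-symbol}
\mathfrak s(k)=-\sum_\pm\frac{\zeta_\pm(u)\,f_\pm(k,k)}{2\,\zeta_\pm(k)}-g(b,k)+\frac{\sigma}{\p_t\rho}\,\frac{g(\nabla_ku,k)}{dt(k)} .
\end{equation}

\begin{lemma}\label{lm-symbol}
Suppose that
\begin{equation}\label{eq-gsym}
f_\pm(n,\cdot)=0,\qquad f_\pm(\zeta_\pm^\sharp,\cdot)=\ha(\tr f_\pm)\,\zeta_\pm ,
\end{equation}
and that $\mathfrak s$ vanishes on a nonempty open subset of the null cone. Then $f_\pm$, $b^\perp$ and $\sigma$ all vanish.
\end{lemma}
\begin{proof}
Evaluating the second condition on $n$ gives $\tr f_\pm=0$. So $f_\pm$ annihilates $n$ and $\zeta_\pm^\sharp$. It is therefore a trace-free form on the space-like plane $\ker\xi\subset T_y\ms_0$. Let $e_1,e_2$ be an orthonormal basis of this plane.

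The polynomial $\zeta_+(k)\zeta_-(k)\,dt(k)\,\mathfrak s(k)$ vanishes on an open subset of the real null cone. Hence it vanishes on the complex null cone, which is irreducible. Take $k=\zeta_+^\sharp+z$ with $z=e_1+ie_2$ or $z=e_1-ie_2$. This vector is null and $\zeta_+(k)=0$, while $\zeta_-(k)$ and $dt(k)$ are nonzero. As $\zeta_+(u)\ne0$, we get $f_+(z,z)=0$ for both choices of $z$. Thus $f_+=0$, and in the same way $f_-=0$.

Now $b=b^\perp$, and
\[
g(b,k)\,dt(k)=\frac{\sigma}{\p_t\rho}\,g(\nabla_ku,k)\qquad\text{for all null }k .
\]
If $\sigma=0$, then $b=0$. Suppose $\sigma\neq0$. By scaling and taking real parts we may assume that $\sigma=\p_t\rho$ and that $b$ is real. Then
\[
\Lie_ug=b^\flat\otimes dt+dt\otimes b^\flat+\lambda g
\]
at $y$, for some $\lambda\in\R$. Evaluating on $(u,u)$ gives $\lambda=0$. Contracting with $u$ gives $\nabla_uu=dt(u)\,b$, and taking the trace gives $\dv u=dt(b)$. Hence $dt(u)\dv u=dt(\nabla_uu)$. By the Euler equations \eqref{eq-euler}, this says that $dt(u)^2=c_s^2|(\nabla t)^\perp|^2$, which contradicts \eqref{eq-sub}.
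\end{proof}

\section{The microlocal inversion: the Cauchy data}\label{sec-micro}
We use wave front sets of sequences. A sequence bounded in $L^2$ is \emph{regular at a covector} if, after multiplication by a fixed cut-off function equal to one near the base point, its Fourier transforms decay rapidly in a fixed conic neighborhood of the covector, uniformly in $j$. For sequences depending on $t$ we also require uniformity in $t$.

We need three standard facts. Regularity at a covector transforms in the usual way under a $C^\infty$ convergent sequence of diffeomorphisms. Elliptic regularity holds for pseudo-differential systems with bounded symbols whose principal symbols converge to an injective one. A sequence on a closed manifold that is regular at all nonzero covectors is regular. The usual proofs apply, since each constant in them depends on finitely many seminorms.

On $S\Sigma$ we write covectors as $(x,v;\xi,\eta)$. The condition $\eta=0$ is invariant, since it says that the covector annihilates the fibre. Call a sequence \emph{fibre regular} if all its derivatives in $v$ are bounded in $L^2(S\Sigma)$. Such a sequence is regular at every covector with $\eta\ne0$.

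\begin{prop}\label{prop-micro}
Under {\rm(H)}, the Cauchy data $\mathbf c$ is regular.
\end{prop}
\begin{proof}
Fix $(y,\xi_0)\in T^*\Sigma\setminus0$ and local coordinates near $y$. We show that $\mathbf c$ is regular at $(y,\xi_0)$. Let $\Theta$ correspond to the perturbation \eqref{eq-fbs}. By Lemma \ref{lm-sw},
\[
X\Theta=F:=\alpha(t,x,v)\cdot W ,
\]
where $\alpha$ is a regular row vector. By the same lemma, $\Theta|_{t=t_1}$ is the sum of $\Pi Z'(g)h$, of $(1-\Pi)Z'(g)h$ and of terms local in $h,Y,\nabla Y$. The first is regular over $\mo$ and the others are fibre regular. Therefore
\begin{equation}\label{eq-final}
\Theta|_{t=t_1}\text{ is regular at all covectors over }\mo\text{ with }\eta\ne0 .
\end{equation}

\textbf{Step 1: Choice of a ray.} In this step all objects refer to $g_0$. The directions at $(t_0,y)$ that are allowed by (V) form a nonempty open set. The corresponding velocities $w$ fill an open subset of an ellipsoid, so $w\cdot\xi_0$ takes infinitely many values there. Choose $v_0$ in this set such that $\pi$ is not parallel to $\xi_0$ and the matrix
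\begin{equation}\label{eq-nonres}
iw\cdot\xi_0+P_1(t_0,y,\xi_0)
\end{equation}
is invertible.

Let $\varphi_t:S\Sigma\to S\Sigma$ be the flow of $X$ from time $t_0$ to time $t$. Let $q_t$ be the image of $q_{t_0}=(y,v_0;\xi_0,0)$ under the cotangent lift of $\varphi_t$. We claim that $q_t$ has $\eta\neq0$ for $t_0<t\le t_1$.

Indeed, pull back the tangent space of the fibre at $\varphi_t(y,v_0)$ by $d\varphi_t$, and project it to $T_y\Sigma$. The result consists of the displacements on $\ms_0$ of the light rays through one point at time $t$. It lies in $\ker\pi$ by the Gauss lemma. It is two-dimensional because this point is not conjugate to $y$. So it equals $\ker\pi$, and $\xi_0$ does not annihilate it. This proves the claim.

\textbf{Step 2: A particular solution near $\ms_0$.} Write $X=\p_t+w\cdot\p_x+\mu\cdot\p_v$. Let $Q(t,v)$ be a properly supported row of pseudo-differential operators in $x$, of order $-1$, depending smoothly on $(t,v)$. By \eqref{eq-system},
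\[
X(QW)=\big(w\cdot\p_x\circ Q+QP+\p_tQ+\mu\cdot\p_vQ\big)W+r .
\]
The operator in brackets has order zero. Its principal symbol is the principal symbol of $Q$ multiplied on the right by $iw\cdot\xi+P_1$. For large $j$, this matrix is uniformly invertible in a fixed conic neighborhood of $(t_0,y,v_0,\xi_0)$, by \eqref{eq-nonres}.

We can therefore solve for the symbol of $Q$ order by order, starting with
\begin{equation}\label{eq-Q}
\alpha\,(iw\cdot\xi+P_1)^{-1},
\end{equation}
then sum asymptotically and cut off. We obtain $Q$, with bounded symbols and supported in the coordinate chart and near $t=t_0$, such that the operator in brackets agrees with $\alpha$ to infinite order in a smaller conic neighborhood $\Gamma$ of $(t_0,y,v_0,\xi_0)$.

Put $\psi=\Theta-QW$. Then $X\psi=F-X(QW)$ is fibre regular, because $W$ is bounded and does not depend on $v$. It is also regular at the covectors $(x,v;\xi,\eta)$ with $(t,x,v,\xi)\in\Gamma$.

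\textbf{Step 3: Propagation.} With the flow of $g=g_j$ we have
\[
\psi(t_0)=\varphi_{t_1}^*\Theta(t_1)-\int_{t_0}^{t_1}\varphi_t^*(X\psi)(t)\,dt .
\]
For $t$ near $t_0$, the sequence $X\psi$ is regular at $q_t$ by Step 2. For all other $t$ it is regular at $q_t$ by Step 1 and fibre regularity. These statements are locally uniform in $t$, hence uniform on $[t_0,t_1]$. Also $\Theta(t_1)$ is regular at $q_{t_1}$ by \eqref{eq-final}. The flows of $g_j$ converge to the flow of $g_0$, so $\psi(t_0)$ is regular at $q_{t_0}$.

Taking $\eta=0$ in the Fourier transform, we find a neighborhood $\mathscr V$ of $v_0$ such that
\begin{equation}\label{eq-avg}
A_\phi\mathbf c:=\int\phi(v)\,\psi(t_0,\cdot,v)\,dv\quad\text{is regular at }(y,\xi_0)\quad\text{for all }\phi\in C_0^\infty(\mathscr V).
\end{equation}

\textbf{Step 4: Ellipticity.} By \eqref{eq-initial}, $A_\phi$ is a pseudo-differential operator of order zero acting on $\mathbf c$. We compute its principal symbol on the amplitude \eqref{eq-amp}.

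In $QW$, only the components $(\p_tf,\p_xf)$ of $W$ contribute at order zero. At $t=t_0$ we have $\beta=u^0\En$, so $\p_\pi\beta=u^0w$. By \eqref{eq-transport}, the part of $\beta F$ containing derivatives of $f$ is $u^0w\cdot\p_xe$. Let $e_\pm=-f_\pm(k,k)/(2k^0)$. By \eqref{eq-Q} and the eigenvectors found after \eqref{eq-system}, the principal symbol of $\beta QW$ is
\[
\sum_\pm\frac{u^0\,w\cdot\xi}{\tau_\pm+w\cdot\xi}\,e_\pm .
\]
We subtract this from \eqref{eq-initial}, and use $u^0\tau_\pm=\zeta_\pm(u)$ and $k^0(\tau_\pm+w\cdot\xi)=\zeta_\pm(k)$. The result is exactly \eqref{eq-symbol}. So the principal symbol of $A_\phi$ is $\int\phi\,\beta^{-1}\mathfrak s\,dv$.

The gauge conditions \eqref{eq-gauge} give four more equations. On $\ms_0$, the quantities
\[
f(n,\cdot),\qquad(\nabla_nf)(n,\cdot),\qquad\mathcal Df,\qquad\p_t\mathcal Df
\]
are regular. After replacing $\p_t^2f$ by means of \eqref{eq-wave}, they are operators on $\mathbf c$ of orders $0,1,1,2$, up to regular terms. Let $d_\pm=f_\pm(\zeta_\pm^\sharp,\cdot)-\frac12(\tr f_\pm)\zeta_\pm$. Up to powers of $i$, their principal symbols are
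\[
\sum_\pm f_\pm(n,\cdot),\qquad\sum_\pm\zeta_\pm(n)f_\pm(n,\cdot),\qquad\sum_\pm d_\pm,\qquad\sum_\pm\tau_\pm d_\pm .
\]
These vanish together exactly when \eqref{eq-gsym} holds.

Apply Lemma \ref{lm-symbol} to $g_0$. The space of amplitudes is finite dimensional, so there are finitely many $\phi_1,\dots,\phi_l\in C_0^\infty(\mathscr V)$ such that the $A_{\phi_i}$ and the four gauge operators have a jointly injective principal symbol at $(y,\xi_0)$. Normalize each of them to order zero. By \eqref{eq-avg} and elliptic regularity, $\mathbf c$ is regular at $(y,\xi_0)$.
\end{proof}

\section{The stability estimate}\label{sec-stable}
Proposition \ref{prop-micro} and Lemma \ref{lm-cauchy} show that
\begin{equation}\label{eq-reg}
\text{under (H), the sequence $h_j$ is bounded in }C^\infty(M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
We may assume $s\ge4$.

\textbf{Step 1: The kernel.} Apply \eqref{eq-reg} with $g_j=g_0$. It shows that the unit ball of $\mk$ in the $C^4$ norm is compact. So $\mk$ is finite dimensional.

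\textbf{Step 2: A uniform linear estimate.} Put
\[
\mathcal N_m(g,h)=\|E'(g)h\|_{C^m(M)}+\|\Pi Z'(g)h\|_{C^m(S\mo)}+\|\dv_{\gamma_0}(h|_{\ms_1})\|_{C^m(\ms_1)}+|\mathcal Ah| .
\]
We claim that for some $m\in\mathbb N$,
\begin{equation}\label{eq-lin}
\|h\|_{C^s}\le m\,\mathcal N_m(g,h)
\end{equation}
for all smooth $h$ and all universes $g$ with $\|g-g_0\|_{C^m}\le1/m$.

If not, there are universes $g_j$ and tensors $h_j$ with
\[
\|g_j-g_0\|_{C^j}\le1/j,\qquad\|h_j\|_{C^s}=1,\qquad\mathcal N_j(g_j,h_j)<1/j .
\]
Then (H) holds. By \eqref{eq-reg}, a subsequence of $h_j$ converges in $C^\infty$. Its limit $h$ belongs to $\mk$, has norm one and satisfies $\mathcal Ah=0$. This contradicts the choice of $\mathcal A$.

\textbf{Step 3: The nonlinear estimate.} Let $N=2m+6$, and let $g,\tilde g$ be as in the theorem, with $\delta\le1/m$ small. Put $h=\tilde g-g$. The tensor $E(g)$ is a smooth function of the $2$-jet of $g$. The function $Z(g)$ is obtained by solving ordinary differential equations whose coefficients are smooth functions of the $1$-jet of $g$. Both are defined on the segment from $g$ to $\tilde g$. Since $E(g)=E(\tilde g)=0$, Taylor's formula gives
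\[
\|E'(g)h\|_{C^m}+\|Z(\tilde g)-Z(g)-Z'(g)h\|_{C^m}\le C\|h\|_{C^{m+3}}^2 .
\]
By interpolation, the right side is at most $C\|h\|_{C^0}\|h\|_{C^N}\le C\delta\|h\|_{C^s}$. Also $\dv_{\gamma_0}(h|_{\ms_1})=0$, because both metrics are normalized. So \eqref{eq-lin} gives
\[
\|h\|_{C^s}\le C\big(\|\Pi Z(\tilde g)-\Pi Z(g)\|_{C^m(S\mo)}+|\mathcal Ah|\big)+C\delta\|h\|_{C^s}.
\]
For $\delta$ small the last term is absorbed.
\end{proof}

We now justify the remark on particle horizons made in the introduction.

\begin{lemma}\label{lm-horizon}
Suppose that $\ms_1\not\subset J^+(y)$ for every $y\in\ms_0$, where $J^+$ is the causal future for $g_0$. Then {\rm(V)} holds with $\mo=\Sigma$.
\end{lemma}
\begin{proof}
Extend $g_0$ to a slightly larger open slab. Its slices are compact and space-like, so it is globally hyperbolic and $J^+(y)$ is closed. Hence $J^+(y)$ also fails to contain some slice $\{t_2\}\times\Sigma$ with $t_2>t_1$. This slice is connected and meets $J^+(y)$, so it contains a boundary point of $J^+(y)$. That point is joined to $y$ by an achronal null geodesic. Such a geodesic has no point conjugate to $y$ before its end point \cite[Proposition 4.5.12]{HE}.
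\end{proof}

\section{Perturbations of the FLRW spacetimes}\label{sec-flrw}
Let $g_0=a^2\bar g$ be as in Theorem \ref{thm-flrw}, where $\bar g=-dt^2+\gamma$ and $\gamma$ has curvature $\kappa\in\{0,-1\}$. On perturbations and on $a$, a prime denotes $\p_t$. By \eqref{eq-euler}, $\Hu=a'/a>0$. There are no conjugate points along light rays, so (V) holds. By Theorem \ref{thm-gen} with $\mathcal A=\langle\cdot\rangle$, Theorem \ref{thm-flrw} follows from

\begin{prop}\label{prop-flrw}
If $h\in\mk$ and $\langle h\rangle=0$, then $h=0$.
\end{prop}

We first specialize Lemma \ref{lm-sw}. Let $|v|_\gamma=1$ and $\theta=\p_t+v$, and let $X_\gamma$ be the geodesic vector field of $\gamma$. For a perturbation $(f,b,\sigma)$, put $q=a^{-2}f(\theta,\theta)$ and $\vartheta=\Theta+q/2$. Here $\En=|\pi|_\gamma$, $\beta=\En/a(t_0)$ and $e=-\En q/2$. So
\begin{equation}\label{eq-swf}
(\p_t+X_\gamma)\vartheta=\ha q',\qquad \vartheta=-a\,\bar g(b,\theta)+\Hu\,\sigma/\p_t\rho\quad\text{at }t=t_0 .
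\end{equation}
For the perturbation given by $Y$, we have $q=2(\p_t+X_\gamma)\bar g(Y,\theta)$, and \eqref{eq-swf} is solved by $\vartheta=\bar g(\p_tY,\theta)$. This is affine in $v$. For the perturbation given by $h$, subtracting the variation of $\log\omega$ gives the formula of Sachs and Wolfe,
\begin{equation}\label{eq-swz}
Z'(g_0)h=\vartheta-\ha a^{-2}h(\p_t,\p_t)\qquad\text{at }t=t_1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-flrw}]
\textbf{Step 1: Separation of the homogeneous part.} On the torus, the finite dimensional space $\mk$ is invariant under the commuting skew-adjoint operators $\p_{x^i}$. So its complexification is spanned by tensors of the form $e^{ix\cdot\xi}h_\xi(t)$. For such a tensor, $\Pi Z'(g_0)h$ is $e^{ix\cdot\xi}$ times a function of $v$. It vanishes on $S\mo$, hence everywhere. We may thus treat each frequency separately, with $\mo=\Sigma$.

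In the hyperbolic case, write $h$ as the sum of a tensor $A_1(t)dt^2+A_2(t)\gamma$ and a tensor whose $dt^2$ component and spatial trace have mean zero. The operator $E'(g_0)$ preserves this decomposition. The first part has constant linearized redshift and is divergence free on $\ms_1$. So both parts lie in $\mk$.

\textbf{Step 2: The homogeneous part.} Suppose that $h$ is parallel along the slices. The momentum constraint gives $h(\p_t,\p_{x^i})=0$. The first equation in \eqref{eq-euler} shows that the spatial trace of $a^{-2}h$ is constant in $t$.

The trace-free spatial part $G$ of $a^{-2}h$ is present only on the torus, where it satisfies $(a^2G')'=0$. By \eqref{eq-swf} and \eqref{eq-swz}, the anisotropy is $\frac12(G(t_1)-G(t_0))(v,v)$. It vanishes, so $G'=0$. Since $\langle h\rangle=0$, the whole spatial part of $h$ is zero. The Hamiltonian constraint now gives $\Hu^2h(\p_t,\p_t)=0$. Thus $h=0$.

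\textbf{Step 3: The field equations for the other part.} Now let $h$ have a frequency $\xi\neq0$ on the torus, or have mean zero in the hyperbolic case. By the York and Hodge decompositions, there is $Y$ such that the perturbation \eqref{eq-fbs} is in the Poisson gauge,
\[
a^{-2}f=-2\Phi\,dt^2+dt\otimes B+B\otimes dt-2\Psi\gamma+G .
\]
Here $\Phi$ and $\Psi$ have mean zero, $B$ is a divergence free one-form on $\Sigma$, and $G$ is trace free and divergence free. Let $V$ be the spatial part of $ab$. The linearized Einstein equations for a perfect fluid include (see \cite{Ba,KS})
\begin{equation}\label{eq-bardeen}
\begin{gathered}
\Psi=\Phi,\qquad \Delta(\Phi'+\Hu\Phi)=-\ha a^2(\rho+p)\dv V,\\
B'+2\Hu B=0,\qquad G''+2\Hu G'+(2\kappa-\Delta)G=0 ,
\end{gathered}
\end{equation}
where $\Delta=\nabla^i\nabla_i$ is taken with respect to $\gamma$.

Let $\vartheta$ correspond to $(f,b,\sigma)$. By \eqref{eq-swf},
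\begin{equation}\label{eq-theta}
(\p_t+X_\gamma)\vartheta=-2\Phi'+B'(v)+\ha G'(v,v).
\end{equation}
At $t=t_0$, the function $\vartheta$ is affine in $v$ with linear part $-\gamma(V,v)$. At $t=t_1$ it is affine in $v$ by \eqref{eq-swz}, since the anisotropy vanishes and the contribution of $Y$ is affine. We claim that
\begin{equation}\label{eq-static}
G'=0,\qquad B'=0,\qquad\Phi'=0,\qquad V(t_0)=0 .
\end{equation}

\textbf{Step 4: Proof of \eqref{eq-static} on the torus.} With $\mu=v\cdot\xi$, equation \eqref{eq-theta} gives
\[
e^{i\mu t_1}\vartheta(t_1)-e^{i\mu t_0}\vartheta(t_0)=\int_{t_0}^{t_1}e^{i\mu t}\big(-2\Phi'+B'(v)+\ha G'(v,v)\big)\,dt .
\]
Expand in the angle of $v$ around the axis $\xi$. The terms $\Phi'$, $B'$ and $G'$ occur in the modes $0$, $\pm1$ and $\pm2$ respectively. After division by a power of $|\xi|^2-\mu^2$, each mode says that a compactly supported distribution in $t$ has a Fourier transform which vanishes for $|\mu|<|\xi|$. This distribution is the sum of a function on $[t_0,t_1]$ and of distributions supported at $t_0$ and $t_1$. By analyticity it vanishes, and then so does each of its three parts. This gives \eqref{eq-static}.

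\textbf{Step 5: Proof of \eqref{eq-static} in the hyperbolic case.} We take moments in time, as in \cite{FIO}. Croke and Sharafutdinov \cite{CS} proved the following for closed manifolds of negative curvature. If $\chi\in C^\infty(S\Sigma)$ and $X_\gamma\chi$ is a polynomial of degree at most two in $v$, then $\chi$ is affine in $v$.

The moments $\vartheta_l=\int t^l\vartheta\,dt$ satisfy
\[
X_\gamma\vartheta_l=l\,\vartheta_{l-1}-\big[t^l\vartheta\big]_{t_0}^{t_1}+\ha\int t^lq'\,dt .
\]
By induction every $\vartheta_l$ is affine in $v$. Hence $\vartheta=\vartheta^0+\vartheta^1(v)$, with a function $\vartheta^0$ and a one-form $\vartheta^1$ depending on $t$. The even and odd parts of \eqref{eq-theta} are
\[
(\p_t\vartheta^0)\gamma+\operatorname{sym}\nabla\vartheta^1=-2\Phi'\gamma+\ha G',\qquad \p_t\vartheta^1+d\vartheta^0=B' .
\]
Pairing the first equation with $G'$ in $L^2$ gives $G'=0$. Then $\vartheta^1$ is a conformal Killing form, and so vanishes because the Ricci curvature is negative. In particular $V(t_0)=0$. Pairing the second equation with $B'$ gives $B'=0$ and $d\vartheta^0=0$. So $\Phi'$ is constant on each slice, and it vanishes because its mean is zero.

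\textbf{Step 6: Conclusion.} By \eqref{eq-bardeen} and \eqref{eq-static}, $B=0$ and $\Delta\Phi(t_0)=0$. Hence $\Phi=\Psi=0$. Also $(2\kappa-\Delta)G=0$. On the torus this gives $G=0$, since $\xi\ne0$. For $\kappa=-1$, integration by parts gives
\[
2\|G\|^2=\|\nabla G\|^2=\ha\|\nabla_iG_{jl}-\nabla_jG_{il}\|^2+3\|G\|^2 ,
\]
and again $G=0$.

Thus $f=0$. The linearized Einstein equations then show that the right side of \eqref{eq-ee} has zero variation. Since $\rho+p>0$, we get $\sigma=0$ and $b=0$. By \eqref{eq-Y}, $Y$ is a vector field on $\Sigma$ independent of $t$, and $h=a^2\Lie_Y\gamma$. The last condition in \eqref{eq-kernel} says that $\dv\Lie_Y\gamma=0$. Pairing with $Y$ gives $\Lie_Y\gamma=0$. So $h=0$.
\end{proof}

This proves Theorem \ref{thm-flrw}. Finally, we deduce the quantitative Ehlers-Geren-Sachs theorem announced in the introduction.

\begin{cor}\label{cor-egs}
In the setting of Theorem \ref{thm-flrw}, for every normalized universe $g$ sufficiently close to $g_0$ in $C^N(M)$ there is an FLRW universe $\tilde g$ with
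\[
\|g-\tilde g\|_{C^s(M)}\le C\|\Pi Z(g)\|_{C^m(S\mo)} .
\]
In particular, if the CMB is isotropic for the observers in $\mo$ at the single instant $t_1$, then $g$ is an FLRW metric on all of $M$.
\end{cor}
\begin{proof}
Let $\tilde\gamma=a(t_1)^{-2}\langle g\rangle$. This metric is close to $\gamma$ and has constant curvature $\tilde\kappa$. Put $\tilde g=-\lambda(t)^2dt^2+a(t)^2\tilde\gamma$, where $\lambda$ is defined by the Friedmann equation
\[
3\Hu^2/\lambda^2+3\tilde\kappa/a^2=\rho+\Lambda .
\]
Then $\tilde g$ is a normalized universe close to $g_0$. It satisfies $\langle\tilde g\rangle=\langle g\rangle$, and its redshift is the constant $\log(a(t_1)/a(t_0))$. Now apply \eqref{eq-main}.
\end{proof}

\end{document}
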